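\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}

\newcommand{\po}{\mathcal{P}}
\newcommand{\qo}{\mathcal{Q}}
\newcommand{\ro}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\Gamma}
\newcommand{\Pyr}{\mathrm{Pyr}}
\newcommand{\Mon}{\mathcal{M}}

\begin{document}

\title{Minimal regular covers of abstract and convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polytope whose monodromy group is a string C-group has a unique minimal regular cover. In this paper we show that every other polytope has continuum many, which solves a problem of Cunningham and Pellicer. If such a polytope is finite, then the direct product of its monodromy group with any large alternating group is the automorphism group of a minimal regular cover.
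We then use the join product to show that uniqueness fails for convex polytopes. It holds for all convex $d$-polytopes with at most $d+2$ vertices, and for each $d\geq4$ it fails for one with $d+3$ vertices.
Finally, we determine the monodromy group of almost every convex $3$-polytope up to index four, and deduce that uniqueness fails for the pyramids over almost all of them.
\end{abstract}

\section{Introduction}

Cut the surface of a pyramid, or of any other solid, into the triangles of its barycentric subdivision. There are three ways of stepping from a triangle to a neighbouring one, and these three permutations generate the monodromy group of the solid. This group is also the automorphism group of a regular map, the smallest one that can be wrapped around the solid. Our purpose is to find out how much of this picture survives in higher rank.

A regular polytope $\ro$ is a {\em minimal regular cover} of a polytope $\po$ if it covers $\po$ and no other regular polytope lies between the two. The monodromy group $\Mon(\po)$ has been studied largely as a means of finding such covers. If $\Mon(\po)$ is a string C-group, then it is the automorphism group of the only minimal regular cover of $\po$, and in rank $3$ this is always the case \cite{mixmono}. In rank $4$, Monson, Pellicer and Williams \cite{tomotope} found a polytope, the Tomotope, that has infinitely many minimal regular covers. Monson and Schulte \cite{finitecovers} showed that every finite polytope has at least one finite regular cover.

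Cunningham and Pellicer \cite[Problem 5]{problems} ask whether the minimal regular cover can be unique when $\Mon(\po)$ is not a string C-group. They also ask for a determination of the minimal covers \cite[Problem 6]{problems}. Theorem A, which is proved in Sections~\ref{sec:finite} and~\ref{sec:type}, solves the first problem and shows how large any answer to the second must be.

\begin{teoA}
Let $\po$ be an $n$-polytope, finite or infinite, such that $\Mon(\po)=\langle r_0,\dots,r_{n-1}\rangle$ is not a string C-group. Then,
\begin{enumerate}
\item[a)] $\po$ has $2^{\aleph_0}$ non-isomorphic minimal regular covers.
\item[b)] If $\po$ is finite, then for every sufficiently large $m$ it has a minimal regular cover with automorphism group $\Mon(\po)\times A_m$.
\item[c)] For $1\leq i\leq n-1$, let $p_i\geq3$ be either $\infty$ or a multiple of the order of $r_{i-1}r_i$. If the Coxeter group $[p_1,\dots,p_{n-1}]$ is neither finite nor affine, then $\po$ has $2^{\aleph_0}$ minimal regular covers of Schl\"afli type $\{p_1,\dots,p_{n-1}\}$. Every countable group embeds in the automorphism group of one of them.
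\end{enumerate}
In particular, a polytope has a unique minimal regular cover if and only if its monodromy group is a string C-group.
\end{teoA}

One may hope that convex polytopes are well behaved. The failures we know of in the literature, such as the Tomotope and the pyramid over the toroid $\{4,4\}_{(3,0)}$ (see \cite{finitecovers}), are not convex. Monodromy groups of pyramids were computed over polygons in \cite{pyramid} and over equivelar toroids in \cite{stratified}. More generally, Gleason and Hubard \cite{products} described the flags of any product of polytopes and embedded its monodromy group in a wreath product. We read their description as the deletion of strands from a diagram, and this lets us decide the intersection property for the $k$-fold pyramid $\Pyr^k(\qo)$ over any finite $3$-polytope $\qo$. The following theorem collects the results of Sections~\ref{sec:pyr} and~\ref{sec:convex}.

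\begin{teoB}
The following statements hold.
\begin{enumerate}
\item[a)] Let $\qo$ be a finite $3$-polytope, let $p$ and $q$ be the orders of $(r_0r_1)^3$ and $(r_1r_2)^3$ in $\Mon(\qo)$, and let $\mu(\qo)$ be the divisor of $\gcd(p,q)$ defined in Section~\ref{sec:rank3}. For each $k\geq1$, the polytope $\Pyr^k(\qo)$ has a unique minimal regular cover if and only if $\mu(\qo)=\gcd(p,q)$.
\item[b)] Every convex $d$-polytope with at most $d+2$ vertices has a unique minimal regular cover. For every $d\geq4$ there is a convex $d$-polytope with $d+3$ vertices that has infinitely many finite minimal regular covers.
\item[c)] Among the combinatorial types of convex $3$-polytopes $\qo$ with $E$ edges, the proportion with the following two properties tends to $1$ as $E\to\infty$:
\begin{itemize}
\item $\Mon(\qo)$ contains $A_{2E}\times A_{2E}$ with index at most $4$;
\item for every $k\geq1$, $\Pyr^k(\qo)$ has infinitely many finite minimal regular covers.
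\end{itemize}
\end{enumerate}
\end{teoB}

The idea of mixing $\Mon(\po)$ with a regular extension of a cover of its facets comes from \cite{finitecovers}. To prove Theorem A we arrange for the extension to have a simple automorphism group, which forces the mix to be minimal. The finite extensions are built by joining permutation representations, in the tradition of Higman and Conder \cite{conder} and of Pellicer's CPR graphs \cite{cpr}. The infinite ones come from a small cancellation theorem of Hull \cite{hull}. Only part $c)$ of Theorem B depends on the classification of finite simple groups.

\section{Polytopes and their regular covers}\label{sec:prelim}

We recall here the notions that we need, and refer to \cite{arp} and \cite{mixmono} for the details. All permutations act on the right.

A {\em string group generated by involutions} ({\em sggi}) of rank $n$ is a group $G$ with distinguished generating involutions $\rho_0,\dots,\rho_{n-1}$ such that $\rho_i\rho_j=\rho_j\rho_i$ whenever $|i-j|>1$. Hence $G$ is a quotient of the Coxeter group $W_n=[\infty,\dots,\infty]$ of rank $n$. We identify two sggi's when they have the same kernel in $W_n$. The {\em facet subgroup} of $G$ is $\langle\rho_0,\dots,\rho_{n-2}\rangle$ and its {\em vertex subgroup} is $\langle\rho_1,\dots,\rho_{n-1}\rangle$. An sggi is a {\em string C-group} if
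$$\langle\rho_i\mid i\in I\rangle\cap\langle\rho_i\mid i\in J\rangle=\langle\rho_i\mid i\in I\cap J\rangle$$
for all $I$ and $J$. Sending a regular polytope $\ro$ to its automorphism group $\G(\ro)$ gives a bijection between isomorphism classes of regular polytopes and string C-groups.

One sggi {\em covers} another if there is a homomorphism from the first to the second that matches the distinguished generators. The {\em mix} of $\langle\rho_i\rangle_i$ and $\langle\rho_i'\rangle_i$ is the subgroup of their direct product generated by the pairs $(\rho_i,\rho_i')$.

\begin{prop}[{\cite[2E16 and 2E17]{arp}}]\label{criteria}
Let $G$ be an sggi of rank $n$, with facet subgroup $H$ and vertex subgroup $V$. Each of the following conditions implies that $G$ is a string C-group.
\begin{enumerate}
\item[a)] $H$ and $V$ are string C-groups and $H\cap V=\langle\rho_1,\dots,\rho_{n-2}\rangle$.
\item[b)] $H$ is a string C-group and $H\cap\langle\rho_i,\dots,\rho_{n-1}\rangle=\langle\rho_i,\dots,\rho_{n-2}\rangle$ for $1\leq i\leq n-1$.
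\item[c)] $G$ covers a string C-group by a homomorphism that is injective on $H$.
\end{enumerate}
\end{prop}

For an $n$-polytope $\po$, let $r_i$ be the permutation that sends each flag $\Phi$ to its $i$-adjacent flag $\Phi^i$. The {\em monodromy group} of $\po$ is the sggi $\Mon(\po)=\langle r_0,\dots,r_{n-1}\rangle$. It is a string C-group if $n\leq3$, and a regular polytope $\ro$ covers $\po$ if and only if $\G(\ro)$ covers $\Mon(\po)$ (see \cite{mixmono}). Thus the minimal regular covers of $\po$ correspond to the string C-groups that are minimal among those covering $\Mon(\po)$. We call these the {\em minimal covers} of $\Mon(\po)$, and use the same term for any sggi.

\begin{lemma}\label{minimal}
Let $G$ be an sggi that is not a string C-group, and let $S$ be an sggi that is a simple group. If the mix of $G$ and $S$ is a string C-group and equals $G\times S$, then it is a minimal cover of $G$.
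\end{lemma}

\begin{proof}
An sggi between $G\times S$ and $G$ is the quotient of $G\times S$ by a normal subgroup contained in $1\times S$. Hence it is either $G\times S$ or $G$.
\end{proof}

We shall also use two classical facts on permutation groups.

\begin{lemma}\label{jordan}
Suppose that a transitive group of degree $m$ contains a cycle of prime length $\ell\leq m-3$. Then every block with more than one point has at least $\ell$ points. If the group is primitive, then it contains $A_m$.
\end{lemma}

\begin{proof}
If the cycle moves a block of a block system, then its support contains $\ell$ blocks, which must be single points. Otherwise its support lies in one block. The second statement is Jordan's theorem \cite[Theorem 3.3E]{dm}.
\end{proof}

\section{Finite minimal covers}\label{sec:finite}

In this section we prove part $b)$ of Theorem A, by induction on the rank. The induction carries the following property. A finite string C-group $F$ of rank at least $2$, with facet subgroup $H$ and vertex subgroup $V$, is {\em ample} if it has elements $e,f,g$ such that $f$ is an involution and
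$$e\notin VH,\qquad H\cap fHf=1,\qquad g\notin H\cup HfH.$$
As $H\neq1$, the cosets $H$, $fH$ and $gH$ are then distinct. For example, the group of a $p$-gon is ample when $p\geq4$, with $f=\rho_1$.

\begin{prop}\label{extension}
Let $F=\langle\rho_0,\dots,\rho_{n-1}\rangle$ be ample. For every sufficiently large $m$, the group $A_m$ is an ample string C-group of rank $n+1$ with facet subgroup $F$.
\end{prop}

\begin{proof}
We construct a faithful $F$-set $X$ with $m$ points, and an involution $\tau$ of $X$ that commutes with $H$. Then $G=\langle\rho_0,\dots,\rho_{n-1},\tau\rangle$ is an sggi. To {\em join} two points $x$ and $y$, which lie in different $H$-orbits and have the same stabilizer in $H$, means to let $\tau$ interchange $xh$ and $yh$ for every $h\in H$. No $H$-orbit will be used twice, and $\tau$ fixes the points of the unused orbits.

We need four kinds of $F$-orbits. The first is a single point, and the second is the regular orbit $F$, whose $H$-orbits are the cosets $yH$. The third is the set $T$ of right cosets of $H$. Its {\em tip} $H$ is fixed by $H$, while its {\em base point} $Hf$ has trivial stabilizer in $H$. The fourth is the set $D$ of right cosets of $\langle f\rangle$. Its {\em base point} $\langle f\rangle$ is fixed by $f$ and has trivial stabilizer in $H$.

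Put $c=2|F|+3$ and $b=(2c+4)|F|$, and fix a prime $\ell=2j+3>2b$. For large $m$ we can write
$$m=t|F|+(c-1)|T|+2|D|+s,$$
with $t$ even, $t\geq j+c+2$ and $1\leq s\leq2|F|$. Let $X$ consist of regular orbits $R_i=\{i\}\times F$ for $1\leq i\leq t$, together with $c-1$ copies of $T$, two copies $D_1,D_2$ of $D$, and $s$ single points. Put $g_1=e$, put $g_i=g$ for $2\leq i\leq t-j$, and put $g_i=f$ for $i>t-j$. We make the following joins.
\begin{itemize}
\item Join $(i,g_i)$ to $(i+1,1)$ for $i<t$, and join $(t,f)$ to the base point of $D_1$.
\item Join the $c$ points $(i,f)$ with $2\leq i\leq c+1$ to the base points of $D_2$ and of the copies of $T$, one to each.
\item Join the single points to $s$ different tips.
\item At least two tips are still unused. Join two of them if this is needed to make $\tau$ an even permutation.
\end{itemize}
The group $G$ is transitive on $X$. Each kind of orbit other than the single point occurs an even number of times, so $G\leq A_m$.

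The only used $H$-orbit of $R_1$ is $eH$, which is disjoint from $V$. Hence, for $1\leq i\leq n$, the orbit of $(1,1)$ under $\langle\rho_i,\dots,\rho_{n-1},\tau\rangle$ is $\{1\}\times\langle\rho_i,\dots,\rho_{n-1}\rangle$. Since $F$ acts freely on $R_1$, part $b)$ of Proposition~\ref{criteria} shows that $G$ is a string C-group.

We now find an $\ell$-cycle in $G$. Let $X_0$ be the union of $R_1,\dots,R_{c+2}$, $D_2$, the copies of $T$ and the single points, so that $|X_0|\leq b$. For $i\geq c+2$, the used $H$-orbits of $R_i$ are $H$ and $g_iH$. If $g_i=g$, then $f$ sends every used point of $R_i$ to an unused one, because $f\notin H$ and $g\notin HfH$. If $g_i=f$, the same holds except for the pair $(i,1)$, $(i,f)$, because $H\cap fHf=1$. Therefore one orbit of $\langle f,\tau\rangle$ is the path
$$(t-j,gf),\ (t-j,g),\ (t-j+1,1),\ (t-j+1,f),\ \dots,\ (t,1),\ (t,f),\ \langle f\rangle\in D_1.$$
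It has $2j+3=\ell$ points, which $f\tau$ permutes cyclically. Every other orbit lies in $X_0$, lies in $R_t\cup D_1$, or has four points, and so it has fewer than $\ell$ points. Hence a power of $f\tau$ is an $\ell$-cycle.

Let $B\neq X$ be a block that contains one of the single points. It is invariant under $F$, so it is a union of $F$-orbits. It is not invariant under $\tau$, so it contains no fixed point of $\tau$. Each $R_i$ with $i\geq c+2$ has an unused $H$-orbit, and hence $B\subseteq X_0\cup D_1$ and $|B|<\ell$. By Lemma~\ref{jordan}, $G$ is primitive and $G=A_m$.

It remains to see that $G$ is ample. If $V'$ is its vertex subgroup, then $(1,1)V'F\subseteq R_1$, and so $V'F\neq G$. Let $f'$ be a product of $|F|$ disjoint transpositions that sends the points of $R_1$ into $|F|$ different $F$-orbits. As $|F|$ is even, $f'\in G$. For $1\neq y\in F$, the element $f'yf'$ sends $(1,1)f'$ to $(1,y)f'$, which lies in another $F$-orbit. Thus $F\cap f'Ff'=1$. Finally, $|F\cup Ff'F|\leq|F|+|F|^2<|G|$.
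\end{proof}

\begin{theorem}\label{finitemain}
Let $G$ be a finite sggi of rank $n\geq3$. For every sufficiently large $m$, the group $A_m$ is an sggi whose mix with $G$ equals $G\times A_m$ and is an ample string C-group.
\end{theorem}

\begin{proof}
The facet subgroup of $G$ is covered by an ample string C-group $F$. For $n=3$ we take the group of a suitable polygon, and for $n>3$ we use induction. By Proposition~\ref{extension}, $A_m$ is an ample string C-group with facet subgroup $F$. When $m\geq5$ and $|A_m|>|G|$, the groups $G$ and $A_m$ have no non-trivial common quotient, so their mix is $G\times A_m$.

Since $F$ covers the facet subgroup of $G$, the projection onto $A_m$ is injective on the facet subgroup of the mix. By part $c)$ of Proposition~\ref{criteria}, the mix is a string C-group. By the same injectivity, if $e,f,g$ show that $A_m$ is ample, then $(1,e),(1,f),(1,g)$ show that the mix is ample.
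\end{proof}

Theorem~\ref{finitemain} and Lemma~\ref{minimal}, applied to $G=\Mon(\po)$, give part $b)$ of Theorem A.

\section{Minimal covers of a given type}\label{sec:type}

We now drop the finiteness assumption, and replace $A_m$ by infinite simple quotients of a Coxeter group.

An isometric action on a metric space is {\em acylindrical} if for every $\varepsilon$ there are $R$ and $N$ with the following property: given two points at distance at least $R$, at most $N$ group elements move both of them by at most $\varepsilon$. Let $\A$ be a possibly infinite generating set of a group $G$. A subgroup $S\leq G$ is {\em suitable} with respect to $\A$ if the following three conditions hold:
\begin{itemize}
\item the Cayley graph of $(G,\A)$ is hyperbolic, and $G$ acts on it acylindrically;
\item $S$ contains two independent loxodromic elements for this action;
\item $S$ normalizes no non-trivial finite subgroup of $G$.
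\end{itemize}

\begin{theorem}[{\cite[Theorem 7.1]{hull}}]\label{hull}
Let $S\leq G$ be suitable with respect to $\A$, let $t_1,\dots,t_k\in G$, and let $R\geq1$. There is an epimorphism $\gamma\colon G\to\bar G$, injective on the ball of radius $R$ of $(G,\A)$, such that every $\gamma(t_i)$ lies in $\gamma(S)$, and $\gamma(S)$ is suitable with respect to a generating set of $\bar G$ that contains $\gamma(\A)$.
\end{theorem}

Note that if $G$ itself is suitable, then so is each non-trivial normal subgroup $S$ of $G$. Indeed, $S$ is infinite, so it contains two independent loxodromic elements \cite[Section 7]{osin}. It therefore normalizes a unique maximal finite subgroup of $G$ \cite[Lemma 5.5]{hull}. By uniqueness this subgroup is normal in $G$, and hence trivial.

\begin{lemma}\label{coxeter}
Let $W$ be an irreducible Coxeter group of finite rank that is neither finite nor affine. Then $W$ is suitable with respect to a generating set $\A$ of $W$ that contains every proper standard parabolic subgroup $W_I$.
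\end{lemma}

\begin{proof}
Let $h$ be a Coxeter element. By \cite{paris}, $W$ has no non-trivial finite normal subgroup, and no non-trivial power of $h$ is conjugate into a proper $W_I$. By \cite{cf}, $h$ is a rank one isometry of the Davis complex $\Sigma$, so its axis is contracting \cite{bf}. Let $o$ be the base vertex of $\Sigma$, and let $Y$ be the orbit of $o$ under the maximal virtually cyclic subgroup containing $h$.

We use the projection complex of the translates of $Y$, which has the following properties \cite{bbf,bbfs}. The nearest point projection of one translate to another has uniformly bounded diameter. Moreover, for every constant $C$, the translates are the vertices of a connected, unbounded, hyperbolic graph on which $W$ acts acylindrically, and in which two translates are adjacent whenever the projection of their union to each other translate has diameter at most $C$.

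The orbit $W_Io$ lies in a convex subcomplex $\Sigma_I$ on which $W_I$ acts cocompactly. We claim that its projections to the translates of $Y$ have uniformly bounded diameter. Otherwise, by the contracting property, geodesics of $\Sigma_I$ stay within a fixed distance of translates $xY$ for arbitrarily long. We then find $x\in W$, and elements $w_i\in W_I$ for arbitrarily many integers $i$, such that $w_i^{-1}xh^i$ lies in a fixed finite subset of $W$. Two of these elements coincide, and so $xh^{i-j}x^{-1}=w_iw_j^{-1}\in W_I$ for some $i\neq j$. This is a contradiction.

As $o\in Y$, the claim shows that for large $C$ the vertices $Y$ and $wY$ are equal or adjacent whenever $w$ lies in a proper $W_I$. Let $\A$ be the set of all $w\in W$ for which $Y$ and $wY$ are equal or adjacent. Since $W$ is transitive on the vertices, the Cayley graph of $(W,\A)$ is equivariantly quasi-isometric to our graph. The orbits are unbounded and $W$ is not virtually cyclic, so $W$ has independent loxodromic elements by \cite[Theorem 1.1]{osin}.
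\end{proof}

\begin{theorem}\label{infinitemain}
Let $W=[p_1,\dots,p_{n-1}]$ be irreducible and neither finite nor affine. Let $G$ be an sggi that is covered by $W$ and is not a string C-group, and let $B$ be a finitely generated group. Then $G$ has a minimal cover of type $\{p_1,\dots,p_{n-1}\}$ of the form $G\times S$, where $S$ is a simple group containing $B$.
\end{theorem}

\begin{proof}
Let $\A$ be as in Lemma~\ref{coxeter}, and let $U\subseteq\A$ be the union of the facet and vertex subgroups of $W$. Since $W$ is a string C-group and $G$ is not, the kernel of $W\to G$ contains an element $w_1\neq1$.

We first check that $W$ is suitable in the free product $W*B$, with respect to $\A\cup B$. The Cayley graph is made of copies of the Cayley graph of $(W,\A)$ and of complete graphs, glued at cut vertices in the pattern of a tree. Hence it is hyperbolic. Suppose that $x$ moves both ends of a long geodesic by at most $\varepsilon$. If the geodesic changes pieces at a vertex $z$ farther than $2\varepsilon$ from its ends, then $x^{-1}z$ lies on the geodesic within $\varepsilon$ of $z$, which leaves at most $2\varepsilon+1$ choices for $x$. Otherwise the middle part of the geodesic lies in one copy of the Cayley graph of $W$. Then $x$ preserves this copy, and the acylindricity of the action of $W$ bounds the number of choices. Finally, a non-trivial finite subgroup of $W*B$ fixes a unique vertex of the Bass--Serre tree. If $W$ normalized it, then it would be a finite normal subgroup of $W$.

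We apply Theorem~\ref{hull} to $W\leq W*B$, taking as the $t_i$ the generators of $B$. This gives a quotient $G_1$ of $W*B$ onto which $W$ maps, in which $U\cup B$ embeds, and in which $w_1\neq1$. Moreover, $G_1$ is suitable with respect to a generating set that contains $U\cup B$.

Enumerate $W$ as $w_1,w_2,\dots$. If $w_i$ is trivial in $G_i$, put $G_{i+1}=G_i$. Otherwise apply Theorem~\ref{hull} to the normal closure of $w_i$ in $G_i$, taking as the $t$'s the images of the generators of $W$. The resulting quotient $G_{i+1}$ is the normal closure of $w_i$. The set $U\cup B$ still embeds in $G_{i+1}$, and lies in a generating set for which $G_{i+1}$ is suitable.

Let $S$ be the direct limit of the groups $G_i$. Then $U\cup B$ embeds in $S$, and each non-trivial element of $S$ generates it as a normal subgroup. So $S$ is simple. Since $w_1$ is trivial in $G$ and its normal closure in $S$ is $S$, the mix of $G$ and $S$ is $G\times S$. The map $W\to G\times S$ is injective on $U$. Hence $G\times S$ has the same type as $W$, and it is a string C-group by part $a)$ of Proposition~\ref{criteria}. It is minimal by Lemma~\ref{minimal}.
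\end{proof}

There are $2^{\aleph_0}$ isomorphism types of finitely generated groups, and only countably many of them embed in any one countable group. Theorem~\ref{infinitemain} therefore gives $2^{\aleph_0}$ different minimal covers. There cannot be more, since $W_n$ is countable. As every countable group embeds in a finitely generated one, this settles part $c)$ of Theorem A. Taking $p_1=\dots=p_{n-1}=\infty$ gives part $a)$.

\section{The monodromy group of an iterated pyramid}\label{sec:pyr}

By Theorem A, to decide whether a polytope has a unique minimal regular cover we must decide the intersection property for its monodromy group. We do so here for some pyramids.

Write $W_{N-1}=\langle s_0,\dots,s_{N-2}\rangle$. We draw a word in the $s_i$ as a diagram of $N$ strands, in which $s_i$ crosses the strands in positions $i$ and $i+1$. Following Khovanov \cite{khovanov}, we call the elements of $W_{N-1}$ {\em twins} on $N$ strands. The strands are named by their starting positions $0,\dots,N-1$. A twin is {\em pure} if every strand ends in its starting position. It is {\em supported on} the interval $[i,j]$ if it lies in $\langle s_i,\dots,s_{j-1}\rangle$.

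Given a twin $w$ and a set $A$ of strands, let $w_A$ be the twin on $|A|$ strands obtained by erasing all the other strands. Erasing strands respects the defining relations, so $w_A$ is well defined. On pure twins, $w\mapsto w_A$ is a homomorphism with pure values.

Let $\qo$ be a polytope of rank $a-1$, let $k\geq1$ and put $N=a+k$. The polytope $\Pyr^k(\qo)$ is the join of $\qo$ with $k$ points, and has rank $N-1$. By \cite[Sections 6 and 8]{products}, one of its flags consists of a flag $\Psi$ of $\qo$ and a colouring of the positions $0,\dots,N-1$, in which $a$ positions have the colour $\qo$ and each apex colours one position. The colouring records which factor grows at each step of the flag. If the positions $i$ and $i+1$ have different colours, then $s_i$ interchanges these colours. Otherwise $s_i$ replaces $\Psi$ by $\Psi^l$, where $l$ is the number of positions before $i$ with the colour $\qo$.

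In other words, a twin $w$ carries the colours along its strands and replaces $\Psi$ by $\Psi w_A$, where $A$ is the set of strands with the colour $\qo$. Only the pure twins fix every colouring. We call the images in $\Mon(\qo)$ of the twins $w_A$, with $|A|=a$, the {\em coordinates} of a pure twin $w$. Thus two pure twins are equal in $\Mon(\Pyr^k(\qo))$ exactly when they have the same coordinates.

\begin{lemma}\label{test}
The group $\Mon(\Pyr^k(\qo))$ is a string C-group if and only if the following holds whenever $j\geq i+2$. If pure twins $u$ and $v$, supported on $[i,j-1]$ and $[i+1,j]$ respectively, have the same coordinates, then some pure twin supported on $[i+1,j-1]$ also has these coordinates.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, suppose that two twins supported on $[i,j-1]$ and $[i+1,j]$ are equal in the monodromy group. They induce the same permutation of the positions, and this permutation moves only points of $[i+1,j-1]$. Multiplying both by a twin supported on $[i+1,j-1]$, we can make them pure. The lemma now follows from part $a)$ of Proposition~\ref{criteria}, by induction on $j-i$.
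\end{proof}

For $u$ as in the lemma, we write $u^\circ$ for the pure twin supported on $[i+1,j-1]$ that is obtained by erasing the strand $i$ and putting it back without crossings.

\subsection{Pyramids over simple polytopes}

\begin{prop}\label{simple}
If all the vertex-figures of $\qo$ are simplices, or all its facets are simplices, then $\Mon(\Pyr^k(\qo))$ is a string C-group for every $k\geq0$.
\end{prop}

\begin{proof}
Duality commutes with taking pyramids and reverses the order of the generators, so we may assume that the vertex-figures are simplices. The vertex subgroup $V$ of $\Mon(\qo)$ is then the symmetric group $S_{a-1}$, and it acts freely on the flags.

Let $k=0$ and let $x\in V\cap\langle r_0,\dots,r_l\rangle$. Any flag $\Phi$ shares with $\Phi x$ its vertex and its faces of rank greater than $l$. By strong connectivity $\Phi x=\Phi y$ for some $y\in\langle r_1,\dots,r_l\rangle$, and so $x=y$. The dual of part $b)$ of Proposition~\ref{criteria} now applies.

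Let $k\geq1$, and let $u$ and $v$ be as in Lemma~\ref{test}. If $i\notin A$, then $u^\circ_A=u_A$. If $i\in A$, then the first strand of $A$ has no crossings in $u^\circ$ or in $v$. Hence $u^\circ_A$ and $v_A$ are pure twins in $s_1,\dots,s_{a-2}$, and both are trivial in $V$. Therefore $u^\circ$ has the required coordinates.
\end{proof}

\subsection{Pyramids over $3$-polytopes}\label{sec:rank3}

Now let $\qo$ be a finite $3$-polytope, so that $a=4$. Put $\alpha=(r_0r_1)^3$ and $\beta=(r_1r_2)^3$ in $\Mon(\qo)$, and let $p$ and $q$ be their orders. Since $\Mon(\qo)$ is a string C-group, $\langle\alpha\rangle\cap\langle\beta\rangle=1$.

A pure twin on two strands is trivial, and the pure twins on three strands form the infinite cyclic group generated by $(s_0s_1)^3$. Given a pure twin $w$ and a triple $C$ of strands, we define the {\em linking number} $\lambda_C(w)$ by $w_C=(s_0s_1)^{3\lambda_C(w)}$. A pure twin on four strands is {\em Brunnian} if its four linking numbers vanish. The Brunnian twins form a normal subgroup of $W_3$ that contains all commutators of pure twins. Let $\mathcal B$ be its image in $\Mon(\qo)$, and define
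$$\mu(\qo)=\text{the order of $\alpha$ in $\Mon(\qo)/\mathcal B$}.$$

We need a way to place a twin on prescribed strands. Let $A$ be a subset of an interval $I$, and let $z$ be a pure twin on $|A|$ strands. Choose a twin supported on $I$ that brings the strands of $A$ to the first $|A|$ positions of $I$ without crossing any two of them. Perform this twin, then perform $z$ on those positions, and then undo the first twin. The result is a pure twin $z^A$ supported on $I$, with $(z^A)_A=z$. If we erase strands so that the middle part becomes trivial, then the two outer parts cancel. This gives the following properties.
\begin{enumerate}
\item[P1.] If $z$ is Brunnian, then all the coordinates of $z^A$ are trivial, except possibly the one at $A$.
\item[P2.] If $|A|=3$ and $z=(s_0s_1)^{3\nu}$, then $z^A$ has linking number $\nu$ at $A$ and $0$ at all other triples. Its coordinate at any four strands of $I$ is trivial or conjugate to $\alpha^\nu$.
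\end{enumerate}
By P2, some conjugate of $(s_0s_1)^3$ in $W_3$ has the same linking numbers as $(s_1s_2)^3$. So $\mu(\qo)$ is also the order of $\beta$ modulo $\mathcal B$, and it divides $\gcd(p,q)$.

\begin{theorem}\label{pyramids}
For each $k\geq1$, the group $\Mon(\Pyr^k(\qo))$ is a string C-group if and only if $\mu(\qo)=\gcd(p,q)$.
\end{theorem}

\begin{proof}
Write $\mu=\mu(\qo)$, and note that $N\geq5$. Suppose first that the group is a string C-group. Let $u$ be a Brunnian twin on the strands $0,1,2,3$ whose image in $\Mon(\qo)$ is $\beta^\mu$. All its other coordinates are trivial. The twin $(s_1s_2)^{3\mu}$ has coordinate $\beta^\mu$ at $\{0,1,2,3\}$, coordinate $\alpha^\mu$ at $\{1,2,3,l\}$ for each $l\geq4$, and trivial coordinates elsewhere. Since $\alpha^\mu\in\mathcal B$, we can cancel the coordinates $\alpha^\mu$ by using P1 with $I=[1,N-1]$. This gives a pure twin $v$, supported on $[1,N-1]$, with the same coordinates as $u$.

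By Lemma~\ref{test}, some pure twin $w$ supported on $[1,N-2]$ has these coordinates too. Let $\lambda$ be its linking number at $\{1,2,3\}$. Its coordinates at $\{0,1,2,3\}$ and $\{1,2,3,N-1\}$ give $\beta^\lambda=\beta^\mu$ and $\alpha^\lambda=1$. Hence $\gcd(p,q)$ divides $\mu$, and the two are equal.

Suppose now that $\mu=\gcd(p,q)$. Let $u$ and $v$ be as in Lemma~\ref{test}, and put $I=[i+1,j-1]$. For $x<y$ in $I$, the coordinate of $u$ at $\{i,x,y,j\}$ is a power of $\alpha$, and that of $v$ is a power of $\beta$. Hence both are trivial, and $p$ divides $\lambda_{\{i,x,y\}}(u)$.

Let $C$ be a triple in $I$ and let $A=\{i\}\cup C$. The common coordinate of $u$ and $v$ at $A$ is $\beta^{\lambda_C(v)}$. By the previous paragraph and P2, the twin $u_A$ becomes Brunnian when we multiply it by suitable powers of conjugates of $(s_0s_1)^{3p}$ and by $(s_1s_2)^{-3\lambda_C(u)}$. Therefore $\beta^{\lambda_C(v)-\lambda_C(u)}\in\mathcal B$, and $\gcd(p,q)$ divides $\lambda_C(v)-\lambda_C(u)$. We can thus choose a multiple $\nu_C$ of $p$ such that $\lambda_C(u)+\nu_C\equiv\lambda_C(v)$ modulo $q$. Let $w$ be the product of $u^\circ$ and the twins $((s_0s_1)^{3\nu_C})^C$, where $C$ runs over the triples in $I$. It is pure and supported on $I$. We compare its coordinate at a set $A$ with that of $u$ and $v$.
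\begin{itemize}
\item If $A\subseteq I$, then by P2 the coordinate of $w$ equals that of $u$.
\item Suppose that $A\cap I$ is a triple $C$. If the fourth strand lies to the right of $I$, the coordinate of $w$ is $\alpha^{\lambda_C(u)+\nu_C}$, which is that of $u$. If it lies to the left, the coordinate is $\beta^{\lambda_C(u)+\nu_C}$, which is that of $v$.
\item If $|A\cap I|\leq2$, the coordinate of $w$ is trivial. That of $u$ is trivial unless $A$ contains $i$ and two strands of $I$, and that of $v$ is trivial unless $A$ contains $j$ and two strands of $I$. This leaves only $A=\{i,x,y,j\}$, where we have seen that the common coordinate is trivial.
\end{itemize}
The theorem now follows from Lemma~\ref{test}.
\end{proof}

Together with Theorem A, this proves part $a)$ of Theorem B.

\begin{remark}
At the triples $012$, $013$, $023$ and $123$, the pure twins $(s_0s_1s_2)^4$ and $(s_0s_1s_2s_1)^3$ have linking numbers $(1,1,1,1)$ and $(1,1,1,-1)$. Their cubes are trivial in the group of the toroid $\{4,4\}_{(3,0)}$. Hence $\mu$ divides $6$ for this toroid, while $p=q=4$. This explains the failure of the intersection property that was found by computer in \cite{finitecovers}.
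\end{remark}

\section{Convex polytopes}\label{sec:convex}

Let $\qo$ be a convex $3$-polytope with $E$ edges. Its flags fall into two classes of size $2E$, with adjacent flags in different classes. We call the flags of one class {\em darts}. The subgroup $\Mon^+$ generated by $\varphi=r_0r_1$ and $\psi=r_1r_2$ has index $2$ in $\Mon(\qo)$ and is transitive on each class. The permutation group that it induces on the darts is the {\em dart group} of $\qo$. On either class, the cycle lengths of $\varphi$ are the sizes of the faces, and those of $\psi$ are the degrees of the vertices.

\begin{lemma}\label{darts}
Suppose that the dart group of $\qo$ contains $A_{2E}$. Then $\mu(\qo)\leq2$. If moreover $\qo$ has no non-trivial automorphism, then $\Mon(\qo)$ contains $A_{2E}\times A_{2E}$ with index at most $4$.
\end{lemma}

\begin{proof}
Each of $\varphi$ and $\psi$ has the same sign on both classes. So the elements of $\Mon^+$ that are even on both classes form a subgroup $K$ of index at most $2$. The groups induced by $\Mon^+$ on the two classes are conjugate under $r_0$, and hence $K$ induces $A_{2E}$ on each class. Thus $K$ is either $A_{2E}\times A_{2E}$ or a diagonal copy of $A_{2E}$. In both cases $K$ is perfect.

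Let $M$ be the image of the pure twins in $\Mon(\qo)$. The group $\Mon(\qo)/M$ is a quotient of $S_4$, and so it is solvable. Hence $K\leq M$, and $K=[K,K]\leq\mathcal B$. As $\alpha^2\in K$, we have $\mu(\qo)\leq2$.

Suppose that $K$ is diagonal. Since $2E>6$, there is exactly one bijection between the two classes that commutes with $K$. By uniqueness it commutes with $\Mon^+$. A dart and its image then have the same stabilizer in $\Mon(\qo)$, so an automorphism of $\qo$ maps one to the other.
\end{proof}

\subsection{Convex polytopes with few vertices}

A convex $d$-polytope with at most $d+2$ vertices is either a simplex or a $k$-fold pyramid, with $k\geq0$, over the direct sum of two simplices \cite[Section 6.1]{grunbaum}. Such a direct sum is simplicial, so Proposition~\ref{simple} gives the first statement in part $b)$ of Theorem B. The second statement follows from Theorem A and the next proposition.

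\begin{prop}
Let $\qo$ be the convex $3$-polytope with six vertices obtained by stacking a tetrahedron on a triangular face of a square pyramid. For every $d\geq4$, the monodromy group of the convex $d$-polytope $\Pyr^{d-3}(\qo)$, which has $d+3$ vertices, is not a string C-group.
\end{prop}

\begin{proof}
The polytope $\qo$ has one quadrilateral and six triangles, and its vertex degrees are $5,4,4,3,3,3$. Hence it has $22$ darts, $\varphi$ has order $12$ and $\psi$ has order $60$. Therefore $p=4$ and $q=20$.

On the darts, $\psi^{12}$ is a $5$-cycle. By Lemma~\ref{jordan}, a non-trivial block system would consist of two blocks of size $11$. Both $\varphi$ and $\psi$ have cycles of odd length, so neither could interchange these blocks, which contradicts transitivity. Hence the dart group is primitive and contains $A_{22}$. By Lemma~\ref{darts} we have $\mu(\qo)\leq2<\gcd(p,q)$, and Theorem~\ref{pyramids} applies.
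\end{proof}

\subsection{On the monodromy group of a typical convex $3$-polytope}

By Steinitz's theorem, convex $3$-polytopes correspond to $3$-connected planar maps. We count them with an orientation and a distinguished dart, that is, as {\em rooted} maps. A combinatorial type has at most $4E$ rootings, so an exponentially small proportion of the rooted maps gives an exponentially small proportion of the types. We use the following known results.
\begin{itemize}
\item There are $4^{E+o(E)}$ rooted $3$-connected planar maps with $E$ edges, and at most $2\cdot12^E$ rooted planar maps with $E$ edges \cite{tutte}.
\item The number of connected $k$-sheeted branched covers of the sphere by a sphere, with a marked sheet and with branch points among $b+1$ given points, is
$$\frac{(b+1)b^{k-1}}{((b-1)k+2)((b-1)k+1)}\binom{bk}{k}$$
for $b\geq2$ \cite{constellations}. In particular, it is at most $(3b^2)^k$.
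\item If a primitive group of degree $m$ has a non-trivial element that moves fewer than $m/3$ points, then it is a subgroup of some $S_x\wr S_z$ acting on the $z$-tuples of $y$-subsets of an $x$-set, where $1\leq y\leq x/2$ and $m=\binom{x}{y}^z$ \cite{ls}.
\end{itemize}

Fix a prime $\ell>100$ such that $(3b^2)^{2/b}\leq1.1$ for all $b\geq\ell$. A dart is {\em special} if its face is an $\ell$-gon and its vertex has degree $\ell$. The next lemma is an instance of the submap argument of \cite{submaps}.

\begin{lemma}\label{special}
The proportion of rooted $3$-connected planar maps with $E$ edges that have no special dart is exponentially small.
\end{lemma}

\begin{proof}
Fix a convex $3$-polytope $Z$ with a special dart and with a triangular face that avoids the vertex of this dart. One is obtained from a pyramid over an $\ell$-gon by repeatedly stacking on triangles at a vertex of the base. To {\em plant} $Z$ in a face of a map, add a vertex $x$ inside the face, join it to three consecutive vertices $u,v,w$ of the face, and glue $Z$ into the triangle $uvx$ along the chosen triangular face, in a fixed way. This preserves $3$-connectivity and adds a fixed number $t$ of edges. The old face keeps its size, with $x$ in place of $v$, and only three old vertices change their degree.

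Let $a_E$ be the number of rooted maps in the statement. Each has at least $E/3$ faces, and we plant $Z$ in $j=\lfloor\delta E\rfloor$ of them. The resulting map has at most $Cj$ special darts, where $C$ depends only on $Z$. If we know which $j$ of these are the copies of the chosen dart of $Z$, then we can recover the original map and the chosen faces. Hence
$$a_E\,(3\delta)^{-j}\leq a_E\binom{\lceil E/3\rceil}{j}\leq2^{Cj}\,4^{E+tj+o(E)}.$$
Choosing $\delta$ with $(3\delta)^{-1}\geq2^{C+1}4^t$, we get $a_E\leq2^{-j}4^{E+o(E)}$.
\end{proof}

\begin{theorem}\label{typical}
Except for an exponentially small proportion of them, the convex $3$-polytopes with $E$ edges have a special dart and a dart group that contains $A_{2E}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{special} we only need to consider maps $\qo$ with a special dart.

Suppose first that the dart group has $b\geq2$ blocks of size $k\geq2$, so that $bk=2E$. If $b<\ell$, then $\varphi$ and $\psi$ both fix the block of a special dart, which is impossible. Hence $\ell\leq b\leq E$. The action on the blocks defines a map with $b$ darts, possibly with half-edges, of which $\qo$ is a $k$-sheeted branched cover. This map lies on the sphere, and the branch points are among its vertices, its face centres and the free ends of its half-edges. Each free end contributes $k/2$ to the total ramification $2k-2$, so there are at most three of them.

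Placing a vertex at each free end gives a planar map with at most $(b+3)/2$ edges. Thus there are at most $E^{O(1)}12^{E/2}$ choices for the rooted quotient. By Euler's formula it has at most $b+1$ possible branch points, so there are at most $(3b^2)^{2E/b}\leq1.1^E$ choices for the cover. Since $1.1\sqrt{12}<4$, the maps with an imprimitive dart group form an exponentially small proportion.

Suppose now that the dart group is primitive and does not contain $A_{2E}$. By Euler's formula and duality, we may assume that $\qo$ has at least $E/2$ faces. At most $E/50$ of them have more than $100$ sides, so $\varphi^{100!}$ fixes at least $3(E/2-E/50)>4E/3$ darts. It does not fix a special dart. Hence the dart group lies in one of the groups $S_x\wr S_z$ above, with $(y,z)\neq(1,1)$. There are $E^{O(1)}$ such groups, and each has $xz=O(\sqrt E)$ and therefore order $2^{o(E)}$. A rooted map is determined by $\varphi$, $\psi$ and the root, so only $2^{o(E)}$ maps arise in this way.
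\end{proof}

If $\qo$ is as in Theorem~\ref{typical}, then $\ell$ divides $\gcd(p,q)$, while $\mu(\qo)\leq2$ by Lemma~\ref{darts}. Theorem~\ref{pyramids} and Theorem A then show that $\Pyr^k(\qo)$ has infinitely many finite minimal regular covers for every $k\geq1$. Almost all convex $3$-polytopes with $E$ edges have no non-trivial automorphism \cite{asymmetric}, so Lemma~\ref{darts} also gives the statement on $\Mon(\qo)$. This completes the proof of Theorem B.

\section*{Concluding remarks}

The proof of Theorem A uses nothing about $\Mon(\po)$ beyond the fact that it is an sggi, so the theorem also holds for maniplexes of rank at least $3$. The infinite covers of Section~\ref{sec:type} have a prescribed Schl\"afli type, but our construction gives no such control over the finite covers of Section~\ref{sec:finite}. It would be interesting to know which finite polytopes have infinitely many finite minimal regular covers of the same type as their monodromy group. The description by strands applies to every join of polytopes, and we expect it to be useful in deciding the intersection property when the factors have rank greater than $3$.

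\end{document}
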